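# A short proof of the existence of parameterized strongly normal extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a field of characteristic zero with commuting derivations $\mathcal D\cup\Delta$. León Sánchez and Nagloo proved that if $(K^{\mathcal D},\Delta)$ is existentially closed in $(K,\Delta)$, then every parameterized logarithmic equation over $K$ has a parameterized strongly normal extension. We give a short proof in the same generality. Taylor's formula gives a solution whose constants lie in a copy of $K$, and a direct specialization argument removes the new constants. The proof uses no Tannakian categories, interpretations, Galois groups or elimination of imaginaries.

## 1. Introduction

Let $\Pi=\mathcal D\sqcup\Delta$ be a finite set of commuting derivations, with $\mathcal D=\{D_1,\dots,D_r\}$ and $r\ge1$. The set $\Delta$ may be empty. For a $\Pi$-field $F$, let $F^{\mathcal D}$ be the $\Delta$-field of elements killed by every $D_i$. We write $F\langle y\rangle$ for the $\Pi$-field generated by $y$ over $F$, and $F\langle y\rangle_\Delta$ for the $\Delta$-field generated.

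Fix a $\Pi$-field $K$ of characteristic zero and put $k=K^{\mathcal D}$. We say that $k$ is *existentially closed* in a $\Delta$-field $E\supseteq k$ if every quantifier-free formula over $k$ in the language of $\Delta$-rings that has a solution in $E$ has one in $k$.

**Theorem** ([LN, Theorem 5.4]). *Let $G$ be a $\Delta$-algebraic group over $k$. Let*
$$\ell_0(y)=a,\qquad y\in G, \tag{$\star$}$$
*be a parameterized logarithmic equation, where $a$ is an integrable $K$-point. If $k$ is existentially closed in $(K,\Delta)$, then $(\star)$ has a parameterized strongly normal extension. That is, there is a solution $\beta$ such that the $\Pi$-field $L=K\langle\beta\rangle_\Delta$ satisfies $L^{\mathcal D}=k$.*

The terms are recalled in Section 2. The group need not be linear, connected or finite-dimensional. For $G=\mathrm{GL}_n$, equation $(\star)$ is an integrable system $D_iy=A_iy$, and $L$ is a parameterized Picard–Vessiot extension.

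### Previous results

For linear systems, Cassidy and Singer [CS] proved existence when $k$ is differentially closed. Gillet, Gorchinskiy and Ovchinnikov [GGO] weakened the hypothesis to existential closedness, using differential Tannakian categories. Wibmer [W] proved existence under a different hypothesis, not considered here: $|\Delta|=1$ and $k$ algebraically closed.

For one derivation and no parameters, model-theoretic proofs were given by Kamensky [Ka] for linear equations and by Kamensky and Pillay [KP] for logarithmic equations. León Sánchez and Nagloo [LN] extended the method of [KP] to prove the Theorem. Theirs is the only proof of the full statement that I know of. It has three parts.

1. It develops parameterized D-subvarieties and the density of their sharp points ([LN, §2], based on [LS]).
2. It proves a new quantifier elimination theorem for a two-sorted structure built from these subvarieties. This gives an interpretation of the theory of the solution set in the theory of differentially closed $\Delta$-fields ([LN, §4]).
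3. It shows that the Galois group of the solution set is definable, and uses elimination of imaginaries to embed its orbit space in a power of the constants ([LN, §5]).

### What is new

The contribution of this paper is a proof that needs none of these three parts. It consists of two independent statements, neither of which assumes that $k$ is existentially closed in $K$.

**Proposition A.** *Equation $(\star)$ has a solution $\alpha$ such that the $\Delta$-field $K\langle\alpha\rangle^{\mathcal D}$ embeds in $(K,\Delta)$ over $k$.*

**Proposition B.** *If $(\star)$ has a solution $\alpha$ such that $k$ is existentially closed in $K\langle\alpha\rangle^{\mathcal D}$, then it has a solution $\beta$ with $K\langle\beta\rangle^{\mathcal D}=k$.*

Proposition A comes from one explicit formula. It replaces parts 1 and 2, and also the solvability of integrable equations, which [LN] quotes from [LS]. Proposition B replaces part 3. Instead of constructing an orbit space, we record which members of one fixed definable family contain $\alpha$, and we specialize the parameters of that record.

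Some ideas are borrowed. The plan of applying existential closedness to a parameter set defined over $k$ is common to [GGO, Ka, KP, LN]. The Taylor homomorphism is classical. It is basic to Umemura's differential Galois theory [U], and León Sánchez and Tressl [LT] use a twisted form of it to turn algebraic points into differential ones. The lemma in Section 4 is well known, and the use of isolated types in that section follows [KP, Lemmas 3.1 and 3.3]. We prove all of these ingredients below.

## 2. Setting

### Standard facts

Work in a $|K|^+$-saturated differentially closed $\Pi$-field $\mathcal U\supseteq K$, and put $C=\mathcal U^{\mathcal D}$. "Definable" refers to $\mathcal U$ in the language of $\Pi$-rings. We quote only the following two general facts, in which $F$ is any $\Pi$-subfield of $\mathcal U$. Both are also used in [LN].

* **Quantifier elimination** [M]. Every $F$-definable set is a finite Boolean combination of zero sets of $\Pi$-polynomials over $F$. We also use two standard consequences: an $F$-definable element lies in $F$, and every finitely generated $\Pi$-field extension of $K$ embeds in $\mathcal U$ over $K$.
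* **The Ritt–Raudenbush basis theorem** [Ko, Chapter III]. Radical $\Pi$-ideals of $F\{x_1,\dots,x_N\}_\Pi$ satisfy the ascending chain condition. In particular, the zero set of such an ideal is defined by finitely many of its elements.

### The equation

We recall the definitions of [LN, §§2–3]. The group $G$ has finitely many affine charts, each a $\Delta$-closed set $V\subseteq\mathcal U^n$. The charts, transition maps, group operations and identity $e$ are defined over $k$. For a $\Delta$-rational function $f$ over $K$, put
$$d_if(x,u)=\sum_{\theta,j}\frac{\partial f}{\partial(\theta x_j)}(x)\,\theta u_j+f^{D_i}(x).$$
Here $\theta$ runs over the monomials in $\Delta$, and $f\mapsto f^{D_i}$ is the derivation that acts as $D_i$ on $K$ and kills the variables $\theta x_j$.

Over a chart $V$, the prolongation $\tau G$ consists of the tuples $(v,u_1,\dots,u_r)$ such that $v\in V$ and $d_if(v,u_i)=0$ for all $i$ and all $f\in K\{x\}_\Delta$ vanishing on $V$. Prolonging the group law makes $\tau G$ a group. The maps
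$$\nabla(y)=(y,D_1y,\dots,D_ry),\qquad \mathbf 0(y)=(y,0,\dots,0)$$
are homomorphisms $G\to\tau G$. For $\nabla$ this is the chain rule, and for $\mathbf 0$ it holds because the group law has coefficients in $k$. By definition, $\ell_0(y)=\nabla(y)\,\mathbf 0(y)^{-1}$.

A $K$-point $a$ of the fibre of $\tau G$ over $e$ gives a $\Delta$-regular section $s(y)=a\cdot\mathbf 0(y)$, defined over $K$. Locally $s=(\mathrm{id},s_1,\dots,s_r)$, where each $s_i$ is a tuple of $\Delta$-rational functions over $K$. In these coordinates $(\star)$ reads
$$D_iy=s_i(y)\qquad(1\le i\le r). \tag{1}$$
The point $a$ is *integrable* if, at every point $v$,
$$d_is_j(v,s_i(v))=d_js_i(v,s_j(v))\qquad(1\le i,j\le r). \tag{2}$$
By (1), every solution $y$ satisfies $K\langle y\rangle_\Delta=K\langle y\rangle$.

Code a point of $G$ by the number of the first chart containing it, followed by its coordinates in that chart, padded with zeros. Then $G$ is a $k$-definable group in some $\mathcal U^N$, and $G(C)=G\cap C^N$. The set $Y\subseteq G$ of solutions of $(\star)$ is $K$-definable. Since $\nabla$ and $\mathbf 0$ are homomorphisms,
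$$\ell_0(y)=\ell_0(y')\iff\nabla(y^{-1}y')=\mathbf 0(y^{-1}y')\iff y^{-1}y'\in G(C).$$
Hence
$$Y=y\cdot G(C)\qquad\text{for every }y\in Y. \tag{3}$$

## 3. Proof of Proposition A

We take the formal solution with initial value $e$.

**The coordinate ring.** Choose a chart $V$ containing $e$. Choose $q\in K\{x\}_\Delta$ with $q(e)\ne0$ such that, on $V_q=\{v\in V:q(v)\neq0\}$, the $s_i$ are given by tuples from $K\{x\}_\Delta[1/q]$. Extend $D_i$ from $K$ to this ring by setting $D_i(\theta x)=\theta s_i$. Then $D_i$ commutes with $\Delta$, and $D_if=d_if(x,s_i(x))$.

Let $J$ be the $\Delta$-ideal of elements of $K\{x\}_\Delta[1/q]$ that vanish on $V_q$. It is generated by the $\Delta$-polynomials vanishing on $V$. Since $s$ takes values in $\tau G$, we have $D_iJ\subseteq J$. So the $D_i$ act on
$$R=K\{x\}_\Delta[1/q]\,/\,J.$$
By (2), the derivation $[D_i,D_j]$ of $R$ kills $x$. It also kills $K$ and commutes with $\Delta$, so it is zero. Thus $R$ is a $\Pi$-ring in which $x$ satisfies (1). For $\mathrm{GL}_n$, this is the usual ring $K\{x\}_\Delta[1/\det x]$ with $D_ix=A_ix$.

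**Taylor expansion.** Let $K_0$ be a second copy of the $\Delta$-field $K$, with the same subfield $k$. Evaluation at $e$ gives a $\Delta$-homomorphism $\varepsilon:R\to K_0$ that fixes $k$. Make $K_0[[t]]=K_0[[t_1,\dots,t_r]]$ a $\Pi$-ring by letting $D_i$ act as $\partial/\partial t_i$ and letting $\Delta$ act on coefficients. Define
$$T:R\to K_0[[t]],\qquad T(f)=\sum_{\nu\in\mathbb N^r}\varepsilon(D^\nu f)\,\frac{t^\nu}{\nu!}.$$
By the Leibniz rule, $T$ is a ring homomorphism. It commutes with each $D_i$ by a shift of the index $\nu$. It commutes with $\Delta$ because $\varepsilon$ and the $D^\nu$ do. It fixes $k$ because the $D_i$ kill $k$.

Regard the fraction field $M$ of $K_0[[t]]$ as a $\Pi$-field extension of $K$ *via the embedding $T|_K$*. Then $T$ is a homomorphism of $\Pi$-algebras over $K$. Therefore $\alpha=T(x)$ satisfies the equations of $V$, the condition $q(\alpha)\ne0$, and (1). So $\alpha$ is a solution of $(\star)$.

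The field $M$ lies in $K_0((t_1))\cdots((t_r))$, where the $\partial/\partial t_i$ act term by term. Since the characteristic is zero, $M^{\mathcal D}=K_0$. Hence $K\langle\alpha\rangle^{\mathcal D}$ is a $\Delta$-subfield of $K_0$, and $K_0$ is isomorphic to $(K,\Delta)$ over $k$. Finally, embed $K\langle\alpha\rangle$ in $\mathcal U$ over $K$. ∎

## 4. Proof of Proposition B

**Lemma.** *Let $F$ be a $\Pi$-subfield of $\mathcal U$. Every $F$-definable subset of $C^n$ is defined in $C$ by a quantifier-free $\Delta$-formula over $F^{\mathcal D}$.*

*Proof.* The fields $F$ and $C$ are linearly disjoint over $F^{\mathcal D}$. Otherwise, take a shortest relation $c_1+\sum_{j>1}f_jc_j=0$ with $f_j\in F$ and with the $c_j\in C$ linearly independent over $F^{\mathcal D}$. Applying $D_i$ gives a shorter relation, so every $D_if_j$ is zero. This contradicts the independence of the $c_j$.

By quantifier elimination, it suffices to treat one equation $p(z)=0$ over $F$. Since $z$ ranges over $C^n$, we may take $p$ to be a $\Delta$-polynomial. Write $p=\sum b_jp_j$, where $p_j\in F^{\mathcal D}\{z\}_\Delta$ and the $b_j\in F$ are linearly independent over $F^{\mathcal D}$, hence over $C$. For $z\in C^n$ every $p_j(z)$ lies in $C$. So $p(z)=0$ if and only if $p_j(z)=0$ for all $j$. ∎

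Now let $\alpha\in Y$, and suppose that $k$ is existentially closed in $K\langle\alpha\rangle^{\mathcal D}$. Let $KC$ be the compositum of $K$ and $C$ in $\mathcal U$. Call a minimal nonempty $KC$-definable subset of $Y$ an *atom*. A formula over $KC$ that holds at one point of an atom holds at all of its points.

**Step 1: one definable family contains an atom through every point.** For $y\in Y$, let $I(y)$ be the prime ideal of $\Pi$-polynomials over $KC$ that vanish at $y$. By the basis theorem, some $I(y_0)$ is maximal among these ideals, and its zero set $A$ in $Y$ is $KC$-definable. By maximality, $I(y)=I(y_0)$ for all $y\in A$. So $A$ is an atom, by quantifier elimination.

Right translation by $g\in G(C)$ is a $KC$-definable permutation of $Y$, so each $Ag$ is an atom. By (3), these atoms cover $Y$. Write $A=\{y\in Y:\varphi(y,c)\}$, where $\varphi$ is a formula over $K$ and $c\in C^l$. For $z=(u,g)\in C^l\times G(C)$, put
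$$X_z=\{y\in Y:\varphi(y,u)\}\cdot g.$$
The relation $y\in X_z$ is $K$-definable, and every point of $Y$ lies in some $X_z$ that is an atom.

**Step 2: specialization.** For $y\in Y$, put
$$Z(y)=\{z\in C^l\times G(C):y\in X_z\}\subseteq C^{l+N}.$$
The set $Z(\alpha)$ is $K\langle\alpha\rangle$-definable. By the Lemma, there are a parameter-free formula $\chi(z,w)$ and a tuple $d$ from $K\langle\alpha\rangle^{\mathcal D}$ such that $Z(\alpha)=\chi(C,d)$. Here $\chi(C,w)$ denotes $\{z\in C^{l+N}:\chi(z,w)\}$. Consider
$$S=\{w\in C^{|d|}:\ Z(y)=\chi(C,w)\text{ for some }y\in Y\}.$$
This set is $K$-definable and contains $d$. By the Lemma again, it is defined in $C$ by a quantifier-free $\Delta$-formula over $k$. By existential closedness, $S$ contains a tuple $d'$ from $k$. Choose $\beta\in Y$ with $Z(\beta)=\chi(C,d')$. Then $Z(\beta)$ is $K$-definable.

**Step 3: $\beta$ gives no new constants.** The set
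$$B=\{y\in Y:\ y\in X_z\text{ for all }z\in Z(\beta)\}$$
is $K$-definable and contains $\beta$. By Step 1, it is contained in an atom.

Let $b\in K\langle\beta\rangle^{\mathcal D}$, and write $b=h(\beta)$, where $h$ is a quotient of $\Pi$-polynomials over $K$. Since $b\in C$, the condition "$h(y)$ is defined and equals $b$" is a formula over $KC$. It holds at $\beta$, so it holds throughout $B$. Thus $\{b\}=h(B)$ is $K$-definable, and so $b\in K\cap C=k$. ∎

## 5. Proof of the Theorem

Take $\alpha$ from Proposition A. Since $K\langle\alpha\rangle^{\mathcal D}$ embeds in $(K,\Delta)$ over $k$, and $k$ is existentially closed in $(K,\Delta)$, the field $k$ is existentially closed in $K\langle\alpha\rangle^{\mathcal D}$. Proposition B gives a solution $\beta$ such that $L=K\langle\beta\rangle=K\langle\beta\rangle_\Delta$ satisfies $L^{\mathcal D}=k$. ∎

**Example.** Let $K=\mathbb Q(u)$, $\mathcal D=\{d/du\}$ and $\Delta=\emptyset$, and consider $y'=y/(2u)$ on $\mathbb G_m$. With $K_0=\mathbb Q(u_0)$, Section 3 gives $T(u)=u_0+t$ and $\alpha=(1+t/u_0)^{1/2}$. This solution creates the new constant $u/\alpha^2=u_0$.

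The atoms are the sets $X_z=\{y:zy^2=u\}$ with $z\in C^\times$. For this family, $Z(\alpha)=\{u_0\}$ and $S=C^\times$. Step 2 replaces $u_0$ by some $d'\in\mathbb Q^\times$, and gives the Picard–Vessiot extension $K(\sqrt{u/d'})$.

## References

Numbered statements in [KP] and [LN] refer to the arXiv versions.

[CS] P. J. Cassidy and M. F. Singer, *Galois theory of parameterized differential equations and linear differential algebraic groups*, IRMA Lect. Math. Theor. Phys. 9 (2007), 113–155.

[GGO] H. Gillet, S. Gorchinskiy and A. Ovchinnikov, *Parameterized Picard–Vessiot extensions and Atiyah extensions*, Adv. Math. 238 (2013), 322–411. arXiv:1110.3526.

[Ka] M. Kamensky, *Picard–Vessiot structures*, arXiv:1308.6191.

[KP] M. Kamensky and A. Pillay, *Interpretations and differential Galois extensions*, Int. Math. Res. Not. 2016, 7390–7413. arXiv:1409.5915.

[Ko] E. R. Kolchin, *Differential Algebra and Algebraic Groups*, Academic Press, 1973.

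[LS] O. León Sánchez, *Relative D-groups and differential Galois theory in several derivations*, Trans. Amer. Math. Soc. 367 (2015), 7613–7638. arXiv:1212.0102.

[LN] O. León Sánchez and J. Nagloo, *On parameterized differential Galois extensions*, J. Pure Appl. Algebra 220 (2016), 2549–2563. arXiv:1507.06338.

[LT] O. León Sánchez and M. Tressl, *Differentially large fields*, Algebra Number Theory 18 (2024), 249–280.

[M] T. McGrail, *The model theory of differential fields with finitely many commuting derivations*, J. Symbolic Logic 65 (2000), 885–913.

[U] H. Umemura, *Differential Galois theory of infinite dimension*, Nagoya Math. J. 144 (1996), 59–135.

[W] M. Wibmer, *Existence of ∂-parameterized Picard–Vessiot extensions over fields with algebraically closed constants*, J. Algebra 361 (2012), 163–171. arXiv:1104.3514.
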